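\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\git}{/\!\!/}
\newcommand{\RQ}{\Bbbk\langle\!\langle Q\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
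\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Finite determinacy via noncommutative Hilbert schemes]{Finite determinacy of potentials via noncommutative Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero a potential on a symmetric quiver, in particular a potential in finitely many noncommuting variables, is finitely determined if and only if its Jacobian algebra is finite-dimensional. For these quivers this answers a question of Hua-Zhou: a Jacobian algebra with finite-dimensional trace space is itself finite-dimensional.
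\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Quivers with potential, whose formal theory was developed by Derksen-Weyman-Zelevinsky in \cite{DWZ}, are noncommutative counterparts of function germs, with the Jacobian algebra in the role of the Milnor algebra. For a quiver with one vertex a potential is a power series in noncommuting variables, taken up to cyclic rotation. Such potentials describe the contraction algebras of threefold flops (\cite{DW}), and their normal forms are studied in \cite{BW}. Commutative singularity theory rests on the theorem of Mather and Tougeron that a power series is finitely determined if and only if its Milnor algebra is finite-dimensional.

In \cite{HZ1} Hua-Zhou proved one half of the noncommutative analogue: a potential with finite-dimensional Jacobian algebra $\Lambda$ is finitely determined. In \cite{HZ2} they showed that finite determinacy is equivalent to the a priori weaker condition that the trace space $\Lambda/[\Lambda,\Lambda]$ be finite-dimensional, and they asked whether some potential satisfies this condition while $\Lambda$ is infinite-dimensional (\cite[Question 1.3(2)]{HZ2}). One difficulty is that an infinite-dimensional Jacobian algebra need not have any family of simple modules from which traces could be produced, see Example \ref{ex:sklyanin}.

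Our goal is to answer this question for potentials in noncommuting variables and, more generally, for all symmetric quivers. A quiver is called \emph{symmetric} if, for any two vertices $i$ and $j$, it has as many arrows from $i$ to $j$ as from $j$ to $i$.

\begin{Thm}[Theorem \ref{thm:main}]
For a potential $S$ on a finite symmetric quiver $Q$ over a field of characteristic zero, the following are equivalent:
\begin{enumerate}
\item $S$ is finitely determined;
\item the trace space of the Jacobian algebra $\Lambda(Q,S)$ is finite-dimensional;
\item $\Lambda(Q,S)$ is finite-dimensional.
\end{enumerate}
\end{Thm}

The new implication is (2)$\Rightarrow$(3). It extends to quivers whose strongly connected components are symmetric. We do not settle the question of Hua-Zhou for the remaining quivers. In particular, we leave open Iyama's question whether every rigid potential is Jacobi-finite (\cite[Question 1.3(1)]{HZ2}).

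For the proof we consider the Grassmannians of finite-dimensional quotients of the projective module $\Lambda(Q,S)$. Each of them is the nilpotent part of the critical locus of a function $f$ on a smooth variety $H_d$, the noncommutative Hilbert scheme. We write $\cH_d$ for the hypercohomology of $(\Omega^\bullet_{H_d},df\wedge)$ along this part. By deforming $S$ we obtain the following.

\begin{Thm}[Theorem \ref{thm:vanishing}]
Let $S$ be a complex polynomial potential on a symmetric quiver. If the trace space of $\Lambda(Q,S)$ is finite-dimensional, then $\cH_d=0$ for all but finitely many dimension vectors $d$.
\end{Thm}

Vanishing of this cohomology does not formally imply that the Grassmannian is empty. We close the gap with equivariant matrix factorizations of $f$: the vanishing bounds the denominators of their slopes, and this in turn bounds the Loewy length of every finite-dimensional cyclic $\Lambda(Q,S)$-module.

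The cohomological invariants of Jacobian algebras already known to be finite-dimensional were studied by Davison in \cite{D}. The weight polytopes and the induction procedure that we use are due to \v{S}penko-Van den Bergh \cite{SV} and Halpern-Leistner-Sam \cite{HLS}, and our factorizations of a given slope are the objects of the quasi-BPS categories of P\u{a}durariu-Toda \cite{PT}. We include proofs of the versions that we need.

We proceed as follows. The first section fixes notation for potentials and their representations. The second section deforms the potential and proves Theorem \ref{thm:vanishing}. The third section recalls matrix factorizations. In the fourth section we bound the denominators of slopes, and in the fifth we decompose an arbitrary factorization into induced ones. The sixth section proves Theorem \ref{thm:main}, and the last one gives applications.

\section{Background on potentials and their representation spaces}

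\subsection{Potentials and finite determinacy}

Let $\Bbbk$ be a field of characteristic zero and $Q$ a finite quiver with vertex set $Q_0$. Loops and $2$-cycles are allowed. We write $\Bbbk Q$ for the path algebra, $\RQ$ for its completion, and $\m$ for the arrow ideal of either. A \emph{potential} is a possibly infinite linear combination $S$ of cycles of length at least $2$, up to cyclic rotation. It is \emph{polynomial} if the combination is finite. The \emph{Jacobian algebra} is $\Lambda=\Lambda(Q,S)=\RQ/J(S)$, where $J(S)$ is the closure of the ideal generated by the cyclic derivatives $\partial_aS$.

\begin{defi} A potential $S$ is
\begin{itemize}
\item \emph{Jacobi-finite} if $\Lambda$ is finite-dimensional;
\item \emph{trace-finite} if $\Lambda/[\Lambda,\Lambda]$ is finite-dimensional, where $[\Lambda,\Lambda]$ is the span of the commutators;
\item \emph{finitely determined} if, for some $N$, every potential congruent to $S$ modulo $\m^{N+1}$ is right-equivalent to $S$, that is, is the image of $S$ under an automorphism of $\RQ$ fixing the vertices.
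\end{itemize}
\end{defi}

\begin{thm}\cite[Theorem 1.1]{HZ2}\label{thm:HZ}
A potential is finitely determined if and only if it is trace-finite.
\end{thm}

We measure the trace space by the number
$$\tau=\tau(Q,S):=\sup_k\ \dim \Lambda/([\Lambda,\Lambda]+\m^k\Lambda),$$
which is finite if $S$ is trace-finite. Both $\tau$ and $\dim\Lambda=\sup_k\dim\Lambda/\m^k\Lambda$, regarded as elements of $\bbZ_{\ge0}\cup\{\infty\}$, are unchanged by extension of the ground field. Until Section \ref{subsec:main} we take $\Bbbk=\bbC$ and $S$ polynomial.

\subsection{Representation spaces}

For a non-zero dimension vector $d$ put
$$n=|d|=\sum_{i\in Q_0}d_i,\qquad V=\bigoplus_{i\in Q_0}\bbC^{d_i}=\bbC^n,\qquad G=G_d=\prod_{i\in Q_0}\mathrm{GL}_{d_i},\qquad R=R_d=\bigoplus_{a:i\to j}\Hom(\bbC^{d_i},\bbC^{d_j}).$$
A point $x\in R$ is a $\bbC Q$-module structure on $V$, and $p(x)\in\End V$ denotes the action of $p\in\bbC Q$. By \cite{LP}, the ring $\bbC[R]^G$ is generated by the traces of the cycles of length at most $n^2$. The fiber of $R\to R\git G$ over the origin consists of the \emph{nilpotent} modules, those annihilated by $\m^n$.

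Set $f(x)=f_d(x)=\tr S(x)$. The partial derivatives of $f$ are the entries of the matrices $\partial_aS(x)$. Hence the nilpotent points of $\Crit(f)$ are the $\Lambda$-modules of dimension vector $d$.

\subsection{Noncommutative Hilbert schemes}

The group $G$ acts freely on the open set of pairs $(x,v)\in R\times V$ such that $v$ generates $x$. The quotient $H_d$ is a smooth variety, projective over $R\git G$, see \cite{ER}. The function $f$ descends to $H_d$, and every finite-dimensional $G$-module defines a vector bundle on $H_d$, denoted by the same letter.

\begin{defi}
We let $\cH_d$ be the localization of the $\bbC[R]^G$-module $\bbH^*\big(H_d,(\Omega^\bullet_{H_d},df\wedge)\big)$ at the origin of $R\git G$.
\end{defi}

\section{Behavior of critical points under deformations of the potential}

This section is devoted to the following theorem.

\begin{thm}\label{thm:vanishing}
Suppose that $Q$ is symmetric and $\tau<\infty$.
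\begin{enumerate}
\item For every $d$, the origin is an isolated point of the image of $\Crit(f)$ in $R\git G$.
\item There is an integer $D\ge1$ such that $\cH_d=0$ whenever $|d|>D$.
\end{enumerate}
\end{thm}

We keep these hypotheses for the rest of the section. Let $\cV_\ell$ be the span of the cycles of length between $1$ and $\ell$. Loops are included. By an \emph{$S'$-module}, for $S'\in\cV_\ell$, we mean a finite-dimensional representation of $Q$, not necessarily nilpotent, on which all $\partial_aS'$ vanish.

Let $K=\bigcup_m\bbC(\!(t^{1/m})\!)$ be the algebraically closed field of Puiseux series, with its valuation $\val$. Call a representation of $Q$ over $K$ \emph{small} if the trace of every cycle of positive length has positive valuation. By Newton's identities this says that all eigenvalues of such cycles have positive valuation. So subquotients of small representations are small.

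\begin{prop}\label{prop:small}
For every $S_1\in\cV_\ell$ there are at most $\tau$ isomorphism classes of small simple $(S+tS_1)$-modules over $K$.
\end{prop}

\begin{proof}
The surjections between the spaces that define $\tau$ are eventually bijective. Hence there are paths $c_1,\ldots,c_\tau$ such that, for every $k$,
\begin{equation}\label{eq:span}
\bbC Q=\sum_i\bbC c_i+[\bbC Q,\bbC Q]+\sum_a\bbC Q\cdot\partial_aS+\m^k .
\end{equation}
Suppose there are $\tau+1$ pairwise non-isomorphic small simple modules. Their characters are linearly independent, so some non-zero $K$-linear combination $\theta$ of them vanishes on $c_1,\ldots,c_\tau$.

The trace of a cycle of length $k$ is a weighted homogeneous polynomial of degree $k$ in the traces of finitely many fixed cycles. Thus $\val\theta(p)\to\infty$ as the length of the path $p$ tends to infinity. Let $\nu$ be the minimum of $\val\theta(p)$ over all paths, and choose $k$ such that $\val\theta>\nu$ on $\m^k$. For $u\in\bbC Q$, the element $\theta(u\,\partial_aS)=-t\,\theta(u\,\partial_aS_1)$ has valuation at least $\nu+1$. Now \eqref{eq:span} gives $\val\theta(p)>\nu$ for every path $p$, a contradiction.
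\end{proof}

\begin{prop}\label{prop:generic}
Let $\ell\ge4n^2$. For $S'$ outside a proper closed subset of $\cV_\ell$, every $S'$-module of dimension at most $n$ is semisimple. The same holds over $K$, with the same closed subset.
\end{prop}

\begin{proof}
Let $M$ be a $\bbC Q$-module of dimension at most $n$ which is simple or the sum of two non-isomorphic simple modules. Below, $L$ and $L'$ range over its simple summands. Let $I$ be the annihilator of $M$, so that $\bbC Q/I=\prod_L\End_\bbC L$. This algebra is spanned by paths of length less than $n^2$, and $I$ is generated by its elements of degree at most $n^2$. Put
$$\mathcal E=\Ext^1_{\bbC Q}(M,M),\qquad \mathcal E_0=\bigoplus_L\Ext^1_{\bbC Q}(L,L).$$
A tangent vector to the representation space at $M$ is a derivation $\xi:\bbC Q\to\End_\bbC M$ that kills the vertices. Since $\bbC Q/I$ is semisimple, the class of $\xi$ in $\mathcal E$ is zero if and only if $\xi(I)=0$. Therefore the matrix coefficients $\xi\mapsto\xi(a)_{ij}$, with $a\in I$ of degree at most $n^2$, span $\mathcal E^*$.

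Take two such elements $a,a'$, and lifts $u,u'\in\bbC Q$ of matrix units of $\bbC Q/I$, of degree less than $n^2$. Up to constants, the functions $\tr(ua)$ and $\tr(uau'a')$ are traces of elements of $\cV_\ell$. The first has differential $\xi\mapsto\tr(u\xi(a))$ at $M$, and these functionals span $\mathcal E_0^*$. So the $S'$ for which $M$ is an $S'$-module form a linear subspace $\cV(M)\subseteq\cV_\ell$ of codimension at least $\dim\mathcal E_0$.

The second function vanishes to order two at $M$, with quadratic part $\xi\mapsto\tr(u\xi(a)u'\xi(a'))$. The span of these quadratic forms contains every product of a linear form on $\Ext^1(L,L')$ with a linear form on $\Ext^1(L',L)$. These two spaces have the same dimension, because the Euler form of $Q$ is symmetric. Hence the span contains a non-degenerate form on $\mathcal E$, and the $S'\in\cV(M)$ whose Hessian on $\mathcal E$ is degenerate form a proper closed subset of $\cV(M)$.

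Once the dimension vectors of the summands are fixed, the isomorphism classes of $M$ are parametrized by a variety of dimension $\dim\mathcal E_0$. Counting dimensions, we see that for general $S'$ the Hessian is non-degenerate at every such $M$ that is an $S'$-module.

A non-semisimple $S'$-module has a subquotient that is a non-split extension of a simple module $L$ by a simple module $L'$. Its cocycle $\xi$ satisfies $\xi(\partial_aS')=0$ for all arrows $a$. So it gives a non-zero vector in the kernel of the Hessian at $M$, where $M=L$ if $L\cong L'$ and $M=L\oplus L'$ otherwise. This proves the first claim. The second follows because the exceptional $S'$ form a constructible set whose formation commutes with extension of algebraically closed fields.
\end{proof}

To see that critical points survive a deformation we use the following consequence of Saito's strictness theorem \cite[Th\'eor\`eme 5.3.1]{S} and Laumon's formula \cite{L}; see \cite[Section 2]{PS}.

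\begin{thm}\label{thm:saito}
Let $\cV$ be a complex vector space of dimension $N$ and $\pi:Y\to\cV^*$ a projective morphism from a smooth variety. Put $\Phi(y,w)=\langle\pi(y),w\rangle$ on $Y\times\cV$. Up to a shift, the cohomology sheaves of
$$R(\pi\times\mathrm{id})_*\big(\Omega^\bullet_{Y\times\cV/\cV},\,d\Phi\wedge\big)$$
on $\cV^*\times\cV=T^*\cV^*$ are the associated graded sheaves, for the Hodge filtration, of the holonomic $\mathcal D$-modules $H^i\pi_+\cO_Y$. In particular, every irreducible component of the support of this complex has dimension $N$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
(1) The image is closed. If the origin were not isolated in it, a formal arc through the origin would lift to a small $S$-module over $K$ that is not nilpotent. On one of its composition factors some cycle would have a trace $z(t)$ with $0<\val z<\infty$. The automorphisms $t^q\mapsto t^{mq}$ of $K$, for $m\geq 1$, would then produce infinitely many small simple $S$-modules. This contradicts Proposition \ref{prop:small} with $S_1=0$.

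(2) Suppose not. Then there are dimension vectors $d^{(0)},\ldots,d^{(\tau)}$ with $\cH_{d^{(k)}}\ne0$ whose total dimensions satisfy $n_k>\tau n_{k-1}^2$. Choose $\ell\ge4n_\tau^2$ with $S\in\cV:=\cV_\ell$. Choose $S_1\ne0$ such that the line $S+\bbC S_1$ is not contained in the closed subset of Proposition \ref{prop:generic} for $n=n_\tau$. Then every $(S+tS_1)$-module over $K$ of dimension at most $n_\tau$ is semisimple.

Fix $k$ and apply Theorem \ref{thm:saito} to the map $\pi:H_{d^{(k)}}\to\cV^*$ given by the traces of cycles. Let $\Sigma$ be the support of the resulting complex. Its derived restriction to $\cV^*\times\{S\}$ has stalk $\cH_{d^{(k)}}$ at the origin, so $(0,S)\in\Sigma$. A Koszul complex is exact where its defining section is non-zero, so every point of $\Sigma$ has the form $(\pi(x,v),S')$ with $x$ an $S'$-module.

Since $\Sigma$ has pure dimension $\dim\cV$, its intersection with $\cV^*\times(S+\bbC S_1)$ contains a curve through $(0,S)$. By (1) this curve dominates the line. A branch of it is a $K$-point of $\Sigma$ over $S+tS_1$ that specializes to $(0,S)$. We obtain a small cyclic $(S+tS_1)$-module $M_k$ of dimension $n_k$.

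The module $M_k$ is semisimple and cyclic, so a simple module $L$ occurs in it at most $\dim L$ times. At most $\tau$ simple modules occur, by Proposition \ref{prop:small}. For $k\ge1$ it follows that one of them satisfies $n_{k-1}<\dim L\le n_k$. Together with a simple summand of $M_0$, this gives $\tau+1$ small simple modules of distinct dimensions, again contradicting Proposition \ref{prop:small}.
\end{proof}

\section{Background on equivariant matrix factorizations}\label{sec:MF}

From here until Section \ref{subsec:main} we assume that $\tau<\infty$ and that, for some $g\ge1$,
\begin{equation}\label{eq:uniform}
\text{$Q$ has $2g+1$ loops at each vertex and $2g$ arrows from $i$ to $j$ whenever $i\ne j$.}
\end{equation}
Thus $R\cong\mathfrak g\oplus(\End V)^{2g}$ as a $G$-module, where $\mathfrak g$ is the Lie algebra of $G$.

\subsection{Factorizations, weights and supports}

Let $X=X_d$ and $H$ be obtained from $R$ and $H_d$ by inverting all invariants that do not vanish at the origin. Then $\cH_d=\bbH^*(H,(\Omega^\bullet_H,df\wedge))$, and the canonical bundle of $H$ is $\omega=\det V^*$. By Theorem \ref{thm:vanishing}(1), all critical points of $f$ on $X$ are nilpotent.

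We work in the derived categories of equivariant coherent factorizations, with their pullbacks, pushforwards and projection formula; see \cite{BFK,EP}. Between factorizations by vector bundles, $\Hom^*(E,E')$ is the equivariant hypercohomology of the $2$-periodic complex $E^*\otimes E'$. Every object on $X$ is isomorphic to one of the form $E=(\cO_X\otimes U_E,\delta)$, where $U_E$ is a finite-dimensional $\bbZ/2$-graded $G$-module and $\delta$ is an odd equivariant endomorphism with $\delta^2=f$. Morphisms between these are homotopy classes.

We call $E$ \emph{minimal} if $\delta(0)=0$. An equivariant map that is invertible at $0$ is invertible on $X$, since its determinant is invariant. So by splitting off contractible summands we may, and will, replace any object by a minimal one.

\begin{defi}
We write $\wt(E)\subset\bbZ^n$ for the set of weights of the diagonal torus $T\subset G$ on the cohomology $H^*(E|_0)$, which is $U_E$ if $E$ is minimal. The \emph{support} $\supp E$ is the set of nilpotent $x\in R$ with $H^*(E|_x)\ne0$.
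\end{defi}

For nilpotent $x$ we have $f(x)=0$. Let $K_x$ be the Koszul factorization of $-f$ attached to the point $x$, so that $H^*(E|_x)=H^*(E\otimes K_x)$. If $\pi:Y\to X$ is projective and $A$ is a factorization of $f\circ\pi$ by vector bundles, the projection formula gives
\begin{equation}\label{eq:fiber}
H^*\big((R\pi_*A)|_x\big)=\bbH^*(Y,A\otimes\pi^*K_x).
\end{equation}
The complex of sheaves on the right is exact away from $\pi^{-1}(x)$, and also at the points of $\pi^{-1}(x)$ where the fiber of $A$ is acyclic.

\begin{prop}\cite{KP}\label{prop:atiyah}
Let $E$ be a factorization of $f$ by vector bundles on $H$. Then $\mathrm{id}_E$ lies in the image of the map
$$\bbH^*\big(H,E^*\otimes E\otimes(\Omega_H^\bullet,df\wedge)\big)\longrightarrow\bbH^*(H,E^*\otimes E)$$
induced by the projection onto $\Omega^0_H$.
\end{prop}

A preimage is the exponential of the Atiyah class. Explicitly, let $C=[\cO_H\xrightarrow{df}\Omega^1_H]$. Local connections $\nabla_i$ on $E$ give, with suitable signs, a \v{C}ech cocycle $(\mathrm{id},[\nabla_i,\delta],\nabla_i-\nabla_j)$ with values in $E^*\otimes E\otimes C$. One takes its $N$-th power, where $N=\dim H_d$, and applies $C^{\otimes N}\to\Sym^NC\cong(\Omega_H^\bullet,df\wedge)$.

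\subsection{Parabolic subgroups}\label{subsec:parabolic}

Let $W$ be the Weyl group of $G$. Give $\bbR^n$ its standard inner product and basis $\varepsilon_1,\ldots,\varepsilon_n$. For $I\subseteq[1,n]$ write $\one_I=\sum_{i\in I}\varepsilon_i$ and $\chi(I)=\langle\one_I,\chi\rangle$, and put $\one=\one_{[1,n]}$.

A vector $s\in\bbQ^n$ partitions $[1,n]$ into the \emph{blocks} $I_1,\ldots,I_k$ on which it is constant, which we order by increasing value of $s$. Let $V=V_1\oplus\cdots\oplus V_k$ be the corresponding decomposition and $d^1,\ldots,d^k$ the dimension vectors of the summands. Let $P\subseteq G$ and $X^-\subseteq X$ consist of the elements preserving the flag $V_1\subset V_1\oplus V_2\subset\cdots$, and let $L\subseteq P$ and $X^s\subseteq X^-$ consist of those preserving every $V_j$. Define $R^-$ and $R^s$ in the same way. Passing to the associated graded module is a $P$-equivariant vector bundle $q:X^-\to X^s$, and $f\circ q=f$.

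The graded morphism $R^s\git L\to R\git G$ has only the origin over the origin, so it is finite. Consequently $X^s$ is obtained from $R^s=\prod_jR_{d^j}$ by inverting all $L$-invariants that do not vanish at the origin.

Suppose $I=I_j\cup\cdots\cup I_k$ for some $j$. The cocharacter $\one_I$ is central in $L$. It acts with non-negative weights on the functions on $X^-$, and on the dual of the Lie algebra $\mathfrak u$ of the unipotent radical of $P$. Since $H^*(P,M)$ is computed by $(\bigwedge^\bullet\mathfrak u^*\otimes M)^L$, we have
\begin{equation}\label{eq:positive}
H^*(P,M)=0\quad\text{for every $P$-module $M$ on which $\one_I$ has only positive weights.}
\end{equation}

\subsection{Slopes}

Following \cite{SV,HLS,PT}, consider the permutohedron
$$\cP=\cP_n=\sum_{i<j}[-g,g](\varepsilon_i-\varepsilon_j)=\big\{\chi\in\bbR^n\ \big|\ |\chi(I)|\le g|I|(n-|I|)\text{ for all }I\subseteq[1,n]\big\}.$$
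Let $h(s)$ be the maximum of $\langle s,-\rangle$ on $\cP$. It is attained on the face
\begin{equation}\label{eq:face}
\cP^s=\sum_{s_i>s_j}g(\varepsilon_i-\varepsilon_j)+\big(\cP_{|I_1|}\times\cdots\times\cP_{|I_k|}\big).
\end{equation}

\begin{defi}
A factorization $E$ on $X_d$ has \emph{slope} $\mu\in\bbQ$ if $\wt(E)\subset\mu\one+\cP$. We say that $\mu$ \emph{occurs} if, for some $d$, there is a non-zero factorization of slope $\mu$ on $X_d$.
\end{defi}

\begin{lemma}\label{lemma:blocks}
Let $A$ be a non-zero minimal $L$-equivariant factorization on $X^s$ with weights in $\sum_j\mu_j\one_{I_j}+\cP^s$. If $(x_1,\ldots,x_k)\in\supp A$, then each $x_j$ lies in the support of a factorization of slope $\mu_j$ on $X_{d^j}$. In particular, every $\mu_j$ occurs.
\end{lemma}

\begin{proof}
Restrict $A$ to $X_{d^j}$ by fixing the nilpotent modules $x_i$ for $i\ne j$. The result is a $G_{d^j}$-equivariant factorization of $f_{d^j}$ whose support contains $x_j$. By \eqref{eq:face} its weights lie in $(\mu_j+m)\one+\cP_{|I_j|}$ for an integer $m$, and we twist it by $(\det V_j)^{-m}$. For the last claim, note that $0\in\supp A$.
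\end{proof}

\section{Slopes have bounded denominators}

Let $D$ be as in Theorem \ref{thm:vanishing} and put $b=D!$.

\begin{thm}\label{thm:slopes}
Every slope that occurs lies in $\frac1b\bbZ$.
\end{thm}

We begin with a case of Teleman's quantization theorem \cite{T}.

\begin{lemma}\label{lemma:quantization}
Let $U$ be a finite-dimensional $G$-module such that $\chi(I)>-2g|I|(n-|I|)-|I|$ for every weight $\chi$ of $U$ and every non-empty $I\subseteq[1,n]$. Then $R\Gamma(H,U)=(\cO(X)\otimes\Sym V^*\otimes U)^G$.
\end{lemma}

\begin{proof}
Stratify the pairs $(x,v)\in X\times V$ in which $v$ does not generate $x$ by the dimension vector of the submodule that $v$ generates. It suffices to show that the invariant local cohomology of $\cO\otimes U$ along each stratum vanishes.

For a given stratum, choose a coordinate subspace $V'\subsetneq V$ with this dimension vector. Let $I$ index the remaining coordinates, and use the notation of Section \ref{subsec:parabolic} for $s=\one_I$. The stratum is the smooth locally closed subscheme $G\times_PZ$, where $Z\subset X^-\times V'$ is the open set on which $v$ generates $V'$. Over $Z$, its normal bundle $\mathcal N$ is a quotient of the trivial bundle with fiber $R/R^-\oplus V/V'$, on which $\one_I$ acts with weight $1$. The rank of $\mathcal N$ is
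$$r=\dim R/R^-+|I|-\dim G/P=2g|I|(n-|I|)+|I|.$$
The local cohomology sheaf has a filtration with quotients $\Sym^m\mathcal N\otimes\det\mathcal N\otimes U$, $m\ge0$. Now $Z$ is a vector bundle over its fixed locus for $\one_I$, and the functions on it have non-negative weights. So every weight of $\one_I$ on the cohomology of these quotients over $Z$ is at least $r+\min_\chi\chi(I)>0$. We conclude by \eqref{eq:positive}.
\end{proof}

\begin{prop}\label{prop:narrow}
Let $E$ be a non-zero factorization on $X_d$ whose weights lie in the relative interior of $\mu\one+\cP$. Then $\cH_d\ne0$.
\end{prop}

\begin{proof}
Take $E$ minimal and pull it back to $H$. For $0\le j<n$ the module $U=U_E^*\otimes U_E\otimes\bigwedge^jV^*$ satisfies the hypothesis of Lemma \ref{lemma:quantization}. For $I\ne[1,n]$ this holds because the inequalities defining $\cP$ are strict for $E$, and for $I=[1,n]$ because $\chi(I)=-j>-n$. Considering the action of the scalar matrices, we get
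$$\Hom^*_H(E,E)=\Hom^*_X(E,E),\qquad \Hom_H^*\big(E,E\otimes\textstyle\bigwedge^jV^*\big)=0\quad\text{for }0<j<n.$$
In particular $\mathrm{id}_E\ne0$ on $H$.

The section $v$ of the bundle $V$ vanishes nowhere on $H$. Its Koszul complex
$$0\to\omega=\textstyle\bigwedge^nV^*\to\cdots\to V^*\to\cO_H\to0$$
is therefore exact, and it defines a class $\kappa\in H^{n-1}(H,\omega)$. By the vanishing above, multiplication by $\kappa$ is an isomorphism $\Hom_H^*(E,E)\to\Hom_H^*(E,E\otimes\omega)$. Hence $\mathrm{id}_E\otimes\kappa\ne0$.

Write $\mathcal K=(\Omega^\bullet_H,df\wedge)$. Then $\mathrm{id}_E\otimes\kappa$ is the pairing of the lift of $\mathrm{id}_E$ given by Proposition \ref{prop:atiyah} with the image of $\kappa$ in $\bbH^*(H,\mathcal K^*\otimes\omega)$. So this group is non-zero. The wedge product identifies $\mathcal K^*\otimes\omega$ with a shift of $\mathcal K$, and thus $\cH_d\ne0$.
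\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Choose a non-zero minimal factorization $E$ of slope $\mu$ with $n=|d|$ as small as possible. Suppose that one of its weights lies on the relative boundary of $\mu\one+\cP$. Then it lies in $\mu\one+\cP^s$, where $s=\one_I$ for a non-empty proper subset $I$. The part of $E|_{X^s}$ of highest $s$-weight is a non-zero minimal factorization with weights in $\mu\one+\cP^s$. By Lemma \ref{lemma:blocks}, the slope $\mu$ occurs in dimension $|I|<n$, a contradiction.

So Proposition \ref{prop:narrow} applies, and $n\le D$ by Theorem \ref{thm:vanishing}. Finally, $n\mu=\chi([1,n])\in\bbZ$ for any $\chi\in\wt(E)$.
\end{proof}

\section{Behavior of weights under induction}

For $s\in\bbQ^n$ let $Y=G\times_PX^-\subset G/P\times X$, with projection $\pi:Y\to X$. An $L$-equivariant factorization $A$ on $X^s$ gives a $G$-equivariant factorization $q^*A$ on $Y$, and we set $\Ind_sA=R\pi_*q^*A$.

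For $\chi\in\bbZ^n$ put $s(\chi)=\chi-z\in\bbQ^n$, where $z$ is the point of $\cP$ nearest to $\chi$. It is characterized by the condition $\chi\in s(\chi)+\cP^{s(\chi)}$. Let $\mathfrak s(E)=\{s(\chi)\mid\chi\in\wt(E)\}$, a finite $W$-stable set. The \emph{size} of $E\ne0$ is the pair consisting of the maximal length of an element of $\mathfrak s(E)$ and the number of elements of that length. We order sizes lexicographically, with the zero object smallest. This is a well-ordering, since only finitely many lattice points lie within a given distance of $\cP$.

The next theorem is a form of the induction step of \cite{SV,HLS,PT}.

\begin{thm}\label{thm:step}
Let $E\ne0$ and let $s\in\mathfrak s(E)$ have maximal length. There are a non-zero minimal factorization $A$ on $X^s$ with weights in $s+\cP^s$ and an exact triangle
$$E'\to E\to\Ind_sA\to E'[1]$$
with the following properties:
\begin{enumerate}
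\item $\wt(E')\subset\wt(E)\cup(\conv(Ws)+\cP)$;
\item every element of $\mathfrak s(E')$ of length at least $|s|$ belongs to $\mathfrak s(E)\setminus Ws$.
\end{enumerate}
In particular $E'$ has smaller size than $E$. Moreover, all entries of $s$ lie in $\frac1b\bbZ$.
\end{thm}

We first estimate the weights of induced factorizations.

\begin{prop}\label{prop:weights}
Let $\Theta\subset\bbR^n$ be finite, and let $A$ be a minimal factorization on $X^s$ with weights in $\Theta+\cP^s$. Then $\wt(\Ind_sA)\subset\conv(W\Theta)+\cP$. If $\Theta=\{s\}$, the part of $H^*((\Ind_sA)|_0)$ of $s$-weight $|s|^2+h(s)$ has dimension at most $\dim U_A$.
\end{prop}

\begin{proof}
Compute \eqref{eq:fiber} at $x=0$ with a finite $T$-stable affine cover, and filter by \v{C}ech degree minus Koszul degree. The leading part of the differential is the \v{C}ech differential plus the differential of the Koszul resolution of the origin. So, as a $T$-module, $H^*((\Ind_sA)|_0)$ is a subquotient of the cohomology of the derived fiber at $0$ of $R\pi_*(U_A\otimes\cO_Y)$. By the Koszul resolution of $Y$ in $G/P\times X$, it is then a subquotient of
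$$H^*\big(G/P,\ U_A\otimes\textstyle\bigwedge^\bullet(R/R^-)^*\big).$$

Choose positive roots for which $s$ is dominant, and let $\rho$ be their half sum. The weights of $R/R^-$ are the weights $\beta$ of $R$ with $\langle s,\beta\rangle>0$. By the Borel-Weil-Bott theorem, each irreducible constituent of the displayed cohomology has a highest weight $\chi'$ of the form
$$\chi'+\rho=w(\chi+\rho-\sigma),\qquad w\in W.$$
Here $\chi$ is the highest weight of an irreducible summand of $U_A$, and $\sigma$ is the sum of a sub-multiset of these weights $\beta$. Each choice of summand and sub-multiset contributes at most one constituent.

The non-zero weights of $R\cong\mathfrak g\oplus(\End V)^{2g}$ come in pairs $\pm\beta$, and
$$\nabla:=\sum_{\text{pairs }\pm\beta}[-\tfrac12,\tfrac12]\beta=\conv(W\rho)+\cP.$$
Pick $s'\in\Theta$ with $\chi\in s'+\cP^s$. Then $\chi+\rho-s'$ lies on the face of $\nabla$ that maximizes $\langle s,-\rangle$, on which every $\beta$ with $\langle s,\beta\rangle>0$ has coefficient $\frac12$. Subtracting $\sigma$ changes some of these coefficients to $-\frac12$. Hence $z:=\chi+\rho-\sigma-s'$ lies in $\nabla$, and
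$$\conv(W\chi')+\conv(W\rho)=\conv(W(\chi'+\rho))\subset\conv(W\Theta)+\cP+\conv(W\rho).$$
Cancelling the Minkowski summand $\conv(W\rho)$ proves the first claim.

If $s'=s$, then
$$\langle s,\chi'+\rho\rangle=\langle s,ws\rangle+\langle s,wz\rangle\le|s|^2+h(s)+\langle s,\rho\rangle .$$
Equality forces $ws=s$, and then the sub-multiset must be empty. As $w$ lies in the Weyl group of $L$ and $\chi$ is $L$-dominant, we get $w=1$ and $\chi'=\chi$. The part of highest $s$-weight of this constituent is the irreducible $L$-module of highest weight $\chi$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Take $E$ minimal. For $\chi\in\wt(E)$ we have
$$\langle s,\chi\rangle\le h(s)+\langle s,s(\chi)\rangle\le h(s)+|s|^2,$$
with equality throughout if and only if $s(\chi)=s$. Let $A$ be the summand of $E|_{X^s}$ of $s$-weight $h(s)+|s|^2$. It is minimal and non-zero, with weights in $s+\cP^s$. By Lemma \ref{lemma:blocks} and Theorem \ref{thm:slopes}, the entries of $s$ lie in $\frac1b\bbZ$.

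The functions on $X^-$ have non-negative $s$-weights, so the projection $U_E\to U_A$ defines a $P$-equivariant morphism $E|_{X^-}\to q^*A$. Let $\varphi:E\to\Ind_sA$ be its adjoint, and complete $\varphi$ to a triangle. Property (1) follows from Proposition \ref{prop:weights}.

Restriction to the point $(eP,0)\in Y$ gives a map $H^*((\Ind_sA)|_0)\to U_A$ whose composition with $\varphi|_0$ is the projection $U_E\to U_A$. So $\varphi|_0$ is injective in $s$-weight $h(s)+|s|^2$, and it is bijective there by Proposition \ref{prop:weights}. Thus $s\notin\mathfrak s(E')$, and $\mathfrak s(E')$ is disjoint from $Ws$.

Finally, if $\chi\in\conv(Ws)+\cP$, then $|s(\chi)|\le|s|$, and by strict convexity of the norm equality implies $s(\chi)\in Ws$. Together with (1) this proves (2).
\end{proof}

\section{Loewy lengths and the finiteness criterion}

\subsection{Modules in the support of a factorization of given slope}

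\begin{prop}\label{prop:loewy}
There is an integer $N_0$, independent of $d$ and $\mu$, such that every module in the support of a factorization of slope $\mu$ on $X_d$ is annihilated by $\m^{N_0}$.
\end{prop}

\begin{proof}
For any dimension vector $e$, the entries of the paths of length $|e|$ vanish on the critical locus of $f_e$ in $X_e$. By the Nullstellensatz there is an $N$ with the following property: whenever $|e|\le b$ and $p\in\m^N$, the entries of $p$ lie in the ideal of $\cO(X_e)$ generated by the partial derivatives of $f_e$.

Let $E$ be a non-zero minimal factorization of slope $\mu$. Then $\mu\in\frac1b\bbZ$. With $\Delta=\conv(\varepsilon_1,\ldots,\varepsilon_n)$, the weights of $E\otimes V$ lie in $\mu\one+\Delta+\cP$.

For a lattice point $\chi$ of this polytope, $s=s(\chi)$ lies in $\mu\one+\Delta$. Indeed, the entries of $s$ sum to $n\mu+1$. If $J=\{i\mid s_i<\mu\}$ were non-empty, then \eqref{eq:face} would give
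$$\chi(J)=s(J)-g|J|(n-|J|)<\mu|J|-g|J|(n-|J|),$$
which is impossible on $\mu\one+\Delta+\cP$.

Now apply Theorem \ref{thm:step} repeatedly, starting from $E\otimes V$, until the zero object is reached. By property (1), all weights stay in $\mu\one+\Delta+\cP$. So for each vector $s$ that is used, $b(s-\mu\one)$ has non-negative integer entries with sum $b$. By property (2), no $W$-orbit is used twice. It follows that $E\otimes V$ is an iterated extension of at most $c$ objects $\Ind_sA$, where $c$ is the number of $Q_0$-tuples of partitions of total size $b$.

The algebra $\bbC Q$ acts on the bundle $\cO_X\otimes V$. So $\Hom^*(E\otimes V,-)$ is a cohomological functor with values in right $\bbC Q$-modules. We claim that, for each of the objects above, $\m^{bN}$ annihilates
$$\Hom^*(E\otimes V,\Ind_sA)=\Hom^*_{X^-}(E\otimes V,q^*A),$$
where morphisms on $X^-$ are $P$-equivariant. On $X^-$ the bundle $V$ has a filtration by $\bbC Q$-submodules with quotients $V_1,\ldots,V_k$. The set $I=\{i\mid s_i>\mu\}$ has $m\le b$ elements. It is therefore enough to show that $\Hom^*_{X^-}(E\otimes V_j,q^*A)$ vanishes if $I_j\not\subseteq I$, and is annihilated by $\m^N$ if $I_j\subseteq I$.

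In the first case the cocharacter $\one_I$ acts trivially on $V_j$. It acts on $U_E$ with weights at most $\mu m+gm(n-m)$, and on $U_A$ with weight
$$s(I)+gm(n-m)=\mu m+1+gm(n-m).$$
So it has only positive weights on $\cO(X^-)\otimes U_E^*\otimes V_j^*\otimes U_A$, and \eqref{eq:positive} applies.

In the second case the group equals $\Hom^*_{X^-}(E,q^*(A\otimes V_j^*))$, and $|d^j|\le b$. For $p\in\m^N$ we can write the action of $p$ on $V_j^*$ as $\sum_\alpha(\partial f/\partial y_\alpha)\,u_\alpha$, where the $y_\alpha$ are the coordinates of $R_{d^j}$ and $u_\alpha\in\cO(X^s)\otimes\End V_j^*$. Since $L$ is reductive, we may choose $\sum_\alpha\partial/\partial y_\alpha\otimes u_\alpha$ to be $L$-invariant. Differentiating $\delta_A^2=f$ shows that $\sum_\alpha(\partial\delta_A/\partial y_\alpha)\otimes u_\alpha$ is an equivariant null-homotopy for the action of $p$ on $A\otimes V_j^*$. The claim follows.

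Hence $\m^{N_0}$, with $N_0=cbN$, annihilates $\Hom^*(E\otimes V,E\otimes V)$. Applied to the identity, this says that every $p\in\m^{N_0}$ acts null-homotopically on $E\otimes V$. So $\mathrm{id}\otimes p(x)$ is zero on $H^*(E|_x)\otimes V$ for all nilpotent $x$. If $x\in\supp E$, then $p(x)=0$.
\end{proof}

\subsection{Cyclic modules}

\begin{prop}\label{prop:cyclic}
Every finite-dimensional cyclic $\Lambda$-module $x$ has a filtration with at most $b+1$ subquotients, each of which lies in the support of a factorization of some slope. In particular, $x$ is annihilated by $\m^{(b+1)N_0}$.
\end{prop}

\begin{proof}
First we check that $x$ lies in the support of some factorization. Let $Z\subset X$ be the closure of the orbit of $x$. It is smooth at $x$, and both $f$ and $df$ vanish on it. Near $x$ we can thus write $f=\sum_i z_i\phi_i$, where the $z_i$ form a regular sequence defining $Z$ and the $\phi_i$ vanish on $Z$. The equivariant coherent factorization $\cO_Z$ is isomorphic near $x$ to the corresponding Koszul factorization, whose differential vanishes at $x$. So $x\in\supp\cO_Z$.

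Choose $E$ of smallest size with $x\in\supp E$, take $s\in\mathfrak s(E)$ of maximal length, and apply Theorem \ref{thm:step}. Since $x\notin\supp E'$, we have $x\in\supp\Ind_sA$.

We claim that the largest entry $\mu_k$ of $s$ is at most $\frac12$. Fix a generator $v$ of $x$. It defines a section of the bundle on $Y$ associated with the last quotient $V_k$ of the flag. At a point of $\pi^{-1}(x)$ the fiber of this bundle is a non-zero quotient module of $x$, so the section does not vanish there. Its Koszul complex $\bigwedge^\bullet V_k^*$ is therefore exact near $\pi^{-1}(x)$. By \eqref{eq:fiber}, the module $x$ lies in the support of
$$E_j=\Ind_s\big(A\otimes\textstyle\bigwedge^jV_k^*\big)$$
for some $j\ge1$. Apply Proposition \ref{prop:weights} with $\Theta=\{s-\one_J\mid J\subseteq I_k,\ |J|=j\}$. It shows that the squared length of every element of $\mathfrak s(E_j)$ is at most
$$|s-\one_J|^2=|s|^2-j(2\mu_k-1).$$
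The choice of $E$ now gives $\mu_k\le\frac12$.

The dual of $E$ is a factorization of $-f$, and it becomes one of $f$ after multiplying its differential by $\sqrt{-1}$. It has the same support and size as $E$, and its set $\mathfrak s$ is $-\mathfrak s(E)$. Applying the claim to the dual and to $-s$, we see that all entries of $s$ lie in $[-\frac12,\frac12]\cap\frac1b\bbZ$. So $s$ has at most $b+1$ blocks.

By \eqref{eq:fiber}, the fiber of $q^*A$ at some point of $\pi^{-1}(x)$ is not acyclic. This point is a filtration of $x$ by submodules whose associated graded module lies in $\supp A$. We conclude by Lemma \ref{lemma:blocks} and Proposition \ref{prop:loewy}.
\end{proof}

\subsection{Trace-finite potentials are Jacobi-finite}\label{subsec:main}

We now drop the standing assumptions.

\begin{thm}\label{thm:main}
For a potential $S$ on a finite symmetric quiver $Q$ over a field of characteristic zero, the following are equivalent:
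\begin{enumerate}
\item $S$ is finitely determined;
\item $S$ is trace-finite;
\item $S$ is Jacobi-finite.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem \ref{thm:HZ}, and (3) clearly implies (2). Assume (1) and (2). Then $S$ is right-equivalent to one of its truncations, so we may take it to be polynomial. Its coefficients generate a field that embeds in $\bbC$. Since $\tau$ and $\dim\Lambda$ do not change under field extension, we may assume that $\Bbbk=\bbC$ and $\tau<\infty$.

Adding a loop $z$ to $Q$ and the term $z^2$ to $S$ does not change $\Lambda$. Neither does adding a pair of opposite arrows $a,a'$ and the term $aa'$. As $Q$ is symmetric, we can reach \eqref{eq:uniform} in this way.

The modules $\Lambda/\m^k\Lambda$ are finite-dimensional and cyclic. By Proposition \ref{prop:cyclic},
$$\m^{(b+1)N_0}\Lambda\subseteq\bigcap_k\m^k\Lambda=0,$$
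where the last equality holds because $J(S)$ is closed. Hence $\Lambda$ is finite-dimensional.
\end{proof}

\begin{remark}
The symmetry of $Q$ was used twice: for the non-degenerate Hessians in Proposition \ref{prop:generic}, and to reach \eqref{eq:uniform}. Proposition \ref{prop:generic} already fails for the quiver with two vertices and one arrow between them. So the general case of \cite[Question 1.3]{HZ2} needs a further idea.
\end{remark}

\section{Applications to other quivers and to noncommutative power series}

The ground field has characteristic zero throughout.

\begin{coro}
Let $S$ be a trace-finite potential on an arbitrary finite quiver $Q$. Its restriction to any symmetric full subquiver is Jacobi-finite. If all strongly connected components of $Q$ are symmetric, then $S$ is Jacobi-finite.
\end{coro}

\begin{proof}
The Jacobian algebra of a restriction is a quotient of $\Lambda(Q,S)$, so the restriction is trace-finite and Theorem \ref{thm:main} applies. For the second claim, every cycle lies in one strongly connected component, so the Jacobian ideal of each component is contained in $J(S)$. A sufficiently long path contains a long subpath inside one component, and it therefore lies in $J(S)$.
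\end{proof}

A general commutative power series of any given order is finitely determined. In noncommuting variables this fails in a strong way.

\begin{coro}\label{coro:order}
Let $S$ be a potential in $r\ge2$ noncommuting variables, all of whose terms have degree at least $k\ge3$, where $(r,k)\ne(2,3)$. Then its Jacobian algebra has infinite-dimensional trace space, and $S$ is not finitely determined.
\end{coro}

\begin{proof}
Under these hypotheses the completed Jacobian algebra is infinite-dimensional by the Golod-Shafarevich estimates of \cite{IS}; see also \cite{BW}. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{ex}\label{ex:sklyanin}
Let $S=xyz+\alpha\,xzy+\beta(x^3+y^3+z^3)$ with very general $\alpha,\beta\in\bbC$. Its cyclic derivatives define a Sklyanin algebra whose only finite-dimensional simple module is the trivial one (\cite{W}). So every finite-dimensional $S$-module is nilpotent, and its character vanishes on $\m$. Nevertheless, the trace space is infinite-dimensional by Corollary \ref{coro:order}. The example also shows that conclusion (1) of Theorem \ref{thm:vanishing} does not by itself imply Jacobi-finiteness.
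\end{ex}

\begin{thebibliography}{DWZ}

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).

\bibitem[BW]{BW} G. Brown, M. Wemyss, \emph{Local normal forms of noncommutative functions}, arXiv:2111.05900.

\bibitem[D]{D} B. Davison, \emph{Refined invariants of finite-dimensional Jacobi algebras}, arXiv:1903.00659.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

\bibitem[DW]{DW} W. Donovan, M. Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. 165 (2016).

\bibitem[EP]{EP} A. Efimov, L. Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015).

\bibitem[ER]{ER} J. Engel, M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).

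\bibitem[HLS]{HLS} D. Halpern-Leistner, S. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).

\bibitem[HZ1]{HZ1} Z. Hua, G. Zhou, \emph{Noncommutative Mather-Yau theorem and its applications to Calabi-Yau algebras}, Math. Ann. (2023).

\bibitem[HZ2]{HZ2} Z. Hua, G. Zhou, \emph{Finite determinacy and rigidity of quiver potentials}, arXiv:2610.35466.

\bibitem[IS]{IS} N. Iyudu, S. Shkarin, \emph{Potential algebras with few generators}, Proc. Edinb. Math. Soc. 63 (2020).

\bibitem[KP]{KP} B. Kim, A. Polishchuk, \emph{Atiyah class and Chern character for global matrix factorisations}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[L]{L} G. Laumon, \emph{Transformations canoniques et sp\'ecialisation pour les $\mathcal D$-modules filtr\'es}, Ast\'erisque 130 (1985).

\bibitem[LP]{LP} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

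\bibitem[PT]{PT} T. P\u{a}durariu, Y. Toda, \emph{Quasi-BPS categories for symmetric quivers with potential}, arXiv:2309.08425.

\bibitem[PS]{PS} M. Popa, C. Schnell, \emph{Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma 1 (2013).

\bibitem[S]{S} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).

\bibitem[SV]{SV} \v{S}. \v{S}penko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[T]{T} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[W]{W} C. Walton, \emph{Representation theory of three-dimensional Sklyanin algebras}, Nuclear Phys. B 860 (2012).

\end{thebibliography}

\end{document}
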